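\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4}
\newcommand{\Aut}{\text{\rm Aut}}
\newcommand{\Hom}{\text{\rm Hom}}
\newcommand{\End}{\text{\rm End}}
\newcommand{\GL}{\text{\rm GL}}
\newcommand{\var}{\text{\rm var}}
\newcommand{\tw}{\text{\rm tw}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Fp}{\mathbb{F}_p}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title{Stable strong approximation for $\Aut(F_n)$\\ and tame automorphisms in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be any finite group. We show that every automorphism of the free group of rank $n$ in the variety generated by $K$ is induced, on the $n$ generators, by an automorphism of the free group $F_{n+c}$, where $c$ depends only on $K$. In infinite rank we deduce that an automorphism comes from the free group if and only if it preserves Haar measure. For solvable $K$ this is always the case.
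\end{abstract}

\tableofcontents

\section{Introduction}

Nielsen transformations generate $\Aut(F_n)$. Bogopolski and Singhof~\cite{BS} showed that they also generate $\Aut(F_\omega)$, once suitable infinite products are admitted. It is natural to ask what they generate in a relatively free group $F/V$, that is, which automorphisms of $F/V$ are induced by automorphisms of $F$. These automorphisms are called {\it tame}.

In finite rank, even free nilpotent groups have non-tame automorphisms~\cite{A}. In infinite rank, all automorphisms are tame if $F/V$ is nilpotent (Bryant and Macedo\'nska~\cite{BM}), metabelian (Bryant and Groves~\cite{BG2}, for the free metabelian group) or, more generally, nilpotent-by-abelian (Bryant and Roman'kov~\cite{BR}). On the other hand, Bryant and Groves~\cite{BG1} found non-tame automorphisms in infinite rank for the variety generated by a nonabelian finite simple group. See~\cite{R} for a survey.

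We determine the tame automorphisms in infinite rank for the variety $\var(K)$ generated by an arbitrary finite group $K$. The answer rests on an approximation theorem in finite rank (Theorem~\ref{main}), which can be put as follows.

\medskip

{\it For every finite group $K$ there is a number $c$ with the following property. If $n$ is arbitrary and the words $u_1,\dots,u_n\in F_n$ define a bijection $K^n\to K^n$, then $F_{n+c}$ has a basis whose first $n$ elements define the same word maps on $K$ as $u_1,\dots,u_n$.}

\medskip

In particular, every automorphism of the free profinite group $\widehat F_n$ can be imitated on $K$ by Nielsen transformations in $c$ additional letters. There are three consequences.

\medskip

1) Two words induce the same measure on all finite groups of $\var(K)$ if and only if they are equivalent under $\Aut(F_{n+c})$ modulo the laws of $K$ (Theorem~\ref{measures}). For uniformly distributed words, this is a counterpart, inside a single variety, of the theorem of Puder and Parzanchevski~\cite{PP} that a word which is uniformly distributed on all finite groups is primitive.

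2) An automorphism of a free group of $\var(K)$ of any infinite rank is tame if and only if it preserves Haar measure (Theorem~\ref{tame}). This also accounts for the existence of non-tame automorphisms when $K$ is simple (Example~\ref{wild}).

3) If $K$ is solvable, of whatever derived length, then all these automorphisms are tame (Corollary~\ref{solv}). In countable rank the automorphism group then has a generalized presentation, in the sense of~\cite{BS}, on the Nielsen automorphisms (Corollary~\ref{pres}).

\medskip

In Section~\ref{prelim} we cut $\var(K)$ into steps of three types. The first type is treated in Section~\ref{secA}. We produce 3-cycles as commutators, as in Gilman's work~\cite{Gi} on simple groups. The second type is treated in Section~\ref{secB} by means of elementary matrices; similar matrices were used by Grunewald and Lubotzky~\cite{GL}. The third type, which includes the nonsplit central extensions, needs a different idea and occupies Section~\ref{secC}. There we construct words which always take values in a common $p$-subgroup of $K$, but behave like primitive elements with respect to cocycles, and we take finite differences along these words. Working with additional letters of unknown value, whose contribution cancels in the end, is an idea familiar from catalytic computation~\cite{BCKLS}. The classification of finite simple groups is not used.

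The consequences are derived in Section~\ref{appl}. We do not settle the tameness problem for solvable varieties which are not generated by a finite group; see the Appendix.

\section{The approximation theorem and its reduction\\ to three steps}\label{prelim}

We write $F(Z)$ for the free group with basis $Z$, and $F_\fV(Z)$ for the free group of a variety $\fV$. The notation $u\equiv_\fV v$ means that $u$ and $v$ have the same image in $F_\fV(Z)$, and $\fV(G)$ is the verbal subgroup of a group $G$. Every variety below is contained in a variety generated by a finite group, so that $F_\fV(Z)$ is finite for finite $Z$. Until Section~\ref{infinite}, all sets of letters are finite. To {\it fix} a set means to fix it pointwise.

For $\rho\in\Hom(F,K)$ and $\varphi\in\Aut(F)$ we put $\rho\varphi=\rho\circ\varphi$. Thus $\Aut(F)$ acts on $\Hom(F,K)$ from the right.

\subsection{The approximation theorem}

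\begin{defn}
A variety $\fV$ has {\it lifting constant} $c$ if the following holds. Let $Y\subseteq Z$, let $\alpha$ be an automorphism of $F_\fV(Z)$ fixing $Y$, and let $A$ be a set of $c$ new letters. Then there is $\varphi\in\Aut(F(Z\cup A))$ fixing $Y$ such that
$$\varphi(z)\equiv_\fV\alpha(z)\quad\text{for all } z\in Z.$$
\end{defn}

\begin{theorem}\label{main}
For every finite group $K$, the variety $\var(K)$ has a lifting constant.
\end{theorem}

This gives the statement in the introduction. Indeed, if $u_1,\dots,u_n$ define a bijection of $K^n$, then a power of this bijection is the identity, and so $x_i\mapsto u_i$ defines an automorphism of the relatively free group.

\begin{ex}
The new letters are needed. For $K=\mathbb{Z}/5$, the automorphism $x\mapsto x^2$ does not lift to $F(x)$. But $x^2a^5$ is primitive in $F(x,a)$.
\end{ex}

\subsection{Three standard lemmas}

The first lemma is a relative form of a lemma of Gasch\"utz~\cite{Ga}.

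\begin{lemma}\label{gasch}
Let $\fW\subseteq\fV$ and $Y\subseteq Z$. Every automorphism of $F_\fW(Z)$ fixing $Y$ lifts to an automorphism of $F_\fV(Z)$ fixing $Y$.
\end{lemma}

\begin{proof}
Put $G=F_\fV(Z)$, $N=\fW(G)$ and $k=|Z\smallsetminus Y|$. Consider a $k$-tuple which, together with $Y$, generates $G/N$. If $Y\subseteq H\leqslant G$ and $HN=G$, then the tuple has exactly $|H\cap N|^k$ lifts to $H$. By induction on $|H|$, the number of lifts which generate $H$ together with $Y$ does not depend on the tuple. For $H=G$ this number is positive, as the tuple $Z\smallsetminus Y$ shows. Such a lift defines a surjective endomorphism of the finite group $G$.
\end{proof}

\begin{lemma}\label{spare}
If $\pi:F(A)\to H$ is a homomorphism to a finite group, then $F(A)$ has a basis with at most $|H|$ elements outside $\ker\pi$.
\end{lemma}

\begin{proof}
If two basis elements $a,b$ have the same nontrivial image, replace $b$ by $a^{-1}b$, and repeat.
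\end{proof}

We shall use the following consequence of the Jordan--H\"older theorem: a chief factor of a finite quotient $G/(N_1\cap\dots\cap N_k)$ is $G$-isomorphic to a chief factor of some $G/N_i$.

\begin{lemma}\label{critical}
Let $K$ be a nonabelian finite simple group, or let $K=L\rtimes Q$, where $Q$ is finite and $L$ is a faithful simple $\Fp Q$-module. Then $K$ does not lie in the variety generated by its proper subgroups.
\end{lemma}

\begin{proof}
Otherwise $K$ is a quotient of a finite subdirect product of proper subgroups of $K$. In the first case, one of these subgroups has a chief factor isomorphic to $K$. In the second case, one of them has a chief factor isomorphic to $L$ on which it induces the group $Q$, so its order is at least $|L||Q|$. Both conclusions are absurd.
\end{proof}

\subsection{Steps and moves}\label{steps}

\begin{defn}
A pair of varieties $\fW\subset\fV$ is a {\it step with group $K$} if $\fV$ is generated by $\fW$ and a finite group $K\notin\fW$, all of whose proper subgroups and proper quotients lie in $\fW$. Then $L:=\fW(K)$ is the unique minimal normal subgroup of $K$. We put $Q=K/C_K(L)$ and consider three types of steps.
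\begin{itemize}
\item[(A)] $L$ is nonabelian.
\item[(B)] $L$ is abelian and $K=L\rtimes Q$.
\item[(C)] $L$ is abelian and $L\rtimes Q\in\fW$.
\end{itemize}
\end{defn}

For a step, $u\equiv_\fV v$ holds if and only if $u\equiv_\fW v$ and $\rho(u)=\rho(v)$ for all homomorphisms $\rho$ to $K$. If $f\in\fW(F)$, then $\rho(f)\in L$, and $\rho(f)=1$ unless $\rho$ is onto.

For $Y\subseteq Z$, let $T_\fW(Z,Y)$ be the group of those automorphisms of $F(Z)$ which fix $Y$ and induce the identity on $F_\fW(Z)$. Let $B\supseteq Y$ be a basis of $F(Z)$, let $b\in B\smallsetminus Y$ and let $f\in\fW(\langle B\smallsetminus\{b\}\rangle)$. The automorphism which sends $b$ to $fb$ and fixes $B\smallsetminus\{b\}$ belongs to $T_\fW(Z,Y)$. We call it a {\it move at $b$}.

\begin{prop}\label{step}
Let $\fW\subset\fV$ be a step of type {\rm (A)}, {\rm (B)} or {\rm (C)} with group $K$. Let $\gamma$ be an automorphism of $F_\fV(Z)$ which fixes $Y$ and induces the identity on $F_\fW(Z)$. If $A$ is a set of $2|K|^3$ new letters, then there is $\psi\in T_\fW(Z\cup A,Y)$ with $\psi(z)\equiv_\fV\gamma(z)$ for all $z\in Z$.
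\end{prop}

This proposition will be proved in Sections~\ref{secA}--\ref{secC}. First we show that it suffices.

\begin{proof}[Proof of Theorem~\ref{main}]
Call the given group $K_0$, and let $\fW$ be a proper subvariety of $\var(K_0)$. A group $K\in\var(K_0)\smallsetminus\fW$ of least order defines a step, and $|K|\leqslant|K_0|$. Suppose that $L$ is abelian. The subgroup $\{(g,h)\mid gL=hL\}$ of $K\times K$ is isomorphic to $L\rtimes K$, so $L\rtimes Q\in\var(K_0)$. Moreover $|L\rtimes Q|\leqslant|K|$. If $L\rtimes Q\notin\fW$, we take this group in place of $K$. Hence we can always make a step of one of the three types. There are only finitely many groups of order at most $|K_0|$, so finitely many such steps lead from the trivial variety to $\var(K_0)$.

The trivial variety has lifting constant $0$. Let $\fW\subset\fV$ be one of our steps, and suppose that $\fW$ has lifting constant $c$. Let $\alpha\in\Aut(F_\fV(Z))$ fix $Y$. Adding $c$ letters to $Z$, we get a set $Z_1$ and $\varphi\in\Aut(F(Z_1))$ fixing $Y$ with $\varphi(z)\equiv_\fW\alpha(z)$ for $z\in Z$. Extend $\alpha$ to $F_\fV(Z_1)$ by fixing the new letters. Then $\varphi^{-1}\alpha$ induces an automorphism of $F_\fW(Z_1)$ fixing $Z$. By Lemma~\ref{gasch}, the latter has a lift $\beta\in\Aut(F_\fV(Z_1))$ fixing $Z$.

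Proposition~\ref{step} applies to $\gamma=\varphi^{-1}\alpha\beta^{-1}$ and gives an automorphism $\psi$. For $z\in Z$ we have $\varphi\psi(z)\equiv_\fV\varphi\gamma(z)\equiv_\fV\alpha(z)$. So $\fV$ has lifting constant $c+2|K|^3$.
\end{proof}

\section{Steps of type (A)}\label{secA}

In this section $L$ is nonabelian, and hence $L=[L,L]$. Let $\varOmega(Z)$ be the set of epimorphisms $F(Z)\to K$. The group $\Aut(K)$ acts freely on $\varOmega(Z)$ from the left, and the word {\it orbit} refers to this action.

\subsection{Swaps and twists}

\begin{lemma}\label{A1}
For $\rho\in\varOmega(Z)$ and $l\in L$ there is $f\in\fW(F(Z))$ such that $\rho(f)=l$ and $\eta(f)=1$ for all $\eta\in\Hom(F(Z),K)$ outside the orbit of $\rho$.
\end{lemma}

\begin{proof}
Consider the normal subgroups $N$ of $F(Z)$ with $\rho(N)\supseteq L$. Since $L$ is perfect and $[N,N']\subseteq N\cap N'$, their family is closed under finite intersections. It contains $\fW(F(Z))$. It also contains $\ker\eta$ for every epimorphism $\eta$ outside the orbit of $\rho$, because $\ker\eta\not\subseteq\ker\rho$. The remaining homomorphisms vanish on $\fW(F(Z))$.
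\end{proof}

Write $\rho\sim\eta$ if $\rho$ and $\eta$ coincide on $Y$ and induce the same homomorphism to $K/L$. Let $\mathcal G(Z)$ be the group of all permutations $\pi$ of $\varOmega(Z)$ which commute with $\Aut(K)$ and satisfy $\rho\pi\sim\rho$ for all $\rho$. We let these permutations fix the non-surjective homomorphisms. The automorphism $\gamma$ and all elements of $T_\fW(Z,Y)$ act on $\Hom(F(Z),K)$ as elements of $\mathcal G(Z)$.

If $\rho\sim\eta$ lie in different orbits, the {\it swap} $(\rho,\eta)$ interchanges $b\rho$ and $b\eta$ for all $b\in\Aut(K)$. If $a\in\Aut(K)$ and $a\rho\sim\rho$, the {\it twist} $\tw(\rho,a)$ sends $b\rho$ to $ba\rho$ for all $b$. In both cases the other orbits are fixed. The condition $a\rho\sim\rho$ says that $a$ fixes $\rho(Y)$ and acts trivially on $K/L$.

Multiplying an element of $\mathcal G(Z)$ by swaps, we can make it preserve every orbit. Therefore $\mathcal G(Z)$ is generated by the swaps and by the twists $\tw(\rho,a)$ with $a$ of prime power order.

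\begin{lemma}\label{A2}
Let $|Z\smallsetminus Y|\geqslant2|K|^3$. Let $\rho\sim\rho'\sim\rho''$ be epimorphisms, where $\rho'$ and $\rho''$ are not in the orbit of $\rho$. Then $(\rho,\rho')(\rho,\rho'')$ is induced by an element of $T=T_\fW(Z,Y)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{spare} to $(\rho,\rho',\rho''):F(Z\smallsetminus Y)\to K^3$. We obtain a basis
$$B=Y\sqcup B_0\sqcup B_1\sqcup\{s,t\}$$
of $F(Z)$ such that $|B_0|=|L|$ and all three homomorphisms vanish on $B_0\cup\{s,t\}$.

\medskip
{\it Claim.} Some $\tau\in T$ sends $\rho$ to $\rho'$ and fixes every $\eta$ with $\eta(s)\ne1$.

\medskip
Suppose that a homomorphism vanishes on $s$, and that in some basis containing $Y\cup\{s\}$ it remains surjective after omitting a letter $b\notin Y\cup\{s\}$. By Lemma~\ref{A1}, a move at $b$ multiplies its value at $b$ by any prescribed element of $L$ and fixes every $\eta$ with $\eta(s)\neq1$. We pass from $\rho$ to $\rho'$ by such moves.

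First we make the values on $B_0$ run through $L$; this is possible since $\rho(Y\cup B_1)$ generates $K$. Next, for each $b\in B_1$ in turn, we change the value at $b$ to $\rho'(b)$, using the basis obtained from $B$ by replacing $t$ with $tb$. The value at $t$ always stays in $L$. So the values at the letters other than $b$ generate $K$ modulo $L$, and they include all of $L$. Finally we reset the values on $B_0\cup\{t\}$ to $1$, which is possible since $\rho'(Y\cup B_1)$ generates $K$. This proves the claim.

\medskip
Let $\sigma$ be the move at $s$ given by Lemma~\ref{A1} for the restriction of $\rho$ to $\langle B\smallsetminus\{s\}\rangle$ and some $l\ne1$. The support of $\sigma$ consists of the orbits of the $|K|$ homomorphisms which agree with $\rho$ on $B\smallsetminus\{s\}$. These orbits are distinct, and none of them contains $\rho'$. On this support $\tau$ agrees with the swap $(\rho,\rho')$. Hence $\tau^{-1}\sigma\tau\sigma^{-1}$ acts as
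$$(\rho,\rho')\,\sigma\,(\rho,\rho')\,\sigma^{-1}=(\rho,\rho')(\rho_1,\rho'),\qquad\text{where }\rho_1=\rho\sigma^{-1}.$$
This is an equivariant 3-cycle on $\rho,\rho',\rho_1$, and either it or its inverse equals $(\rho,\rho')(\rho,\rho_1)$. In the same way $T$ induces $(\rho,\rho'')(\rho,\rho_1)$. The lemma follows.
\end{proof}

Under the same hypothesis on $|Z\smallsetminus Y|$, we note two consequences.
\begin{itemize}
\item[(i)] {\it A product of an even number of swaps of points from one $\sim$-class is induced by $T$.} Indeed, given two swaps $(\rho,\rho')$ and $(\eta,\eta')$, we may assume that $\rho$ is not in the orbit of $\eta$, and we insert $(\rho,\eta)^2$ between them.
\item[(ii)] {\it If $\rho\sim\eta$ lie in different orbits and $a\rho\sim\rho$, then $T$ induces $\tw(\rho,a)^{-1}\tw(\eta,a)$.} Indeed, this permutation equals $(\rho,\eta)(\rho,a\eta)$.
\end{itemize}

\subsection{Proof of Proposition~\ref{step} for type (A)}

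Put $T=T_\fW(Z\cup A,Y)$; then (i) and (ii) hold for $\varOmega(Z\cup A)$. We write homomorphisms $F(Z\cup A)\to K$ as $\rho_\kappa$, where $\rho$ is the restriction to $F(Z)$ and $\kappa\in K^A$. Every $\pi\in\mathcal G(Z)$ has the extension $\tilde\pi:\rho_\kappa\mapsto(\rho\pi)_\kappa$.

Call $\pi$ {\it realizable} if there is $\psi\in T$ such that $\rho_\kappa\psi$ restricts to $\rho\pi$ for all $\rho$ and $\kappa$. The realizable permutations form a subgroup, and we have to show that it contains the permutation induced by $\gamma$. So it is enough to realize the generators of $\mathcal G(Z)$.

Call an element of $\mathcal G(Z\cup A)$ {\it invisible} if it does not change restrictions to $F(Z)$. If $j\tilde\pi j'$ is induced by $T$ for some invisible $j,j'$, then $\pi$ is realizable.

\medskip
{\it Case 1.} Let $\pi=(\rho,\eta)$. Then $\tilde\pi$ is the product of the disjoint swaps $(\rho_\kappa,\eta_\kappa)$. Collect them according to the coset of $\kappa$ modulo $L^A$. If the number of swaps for a coset is odd, append an invisible swap $(\rho_\kappa,\rho_{\kappa'})$ with $\kappa\neq\kappa'$ in this coset. Now apply (i).

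\medskip
{\it Case 2.} Let $\pi=\tw(\rho,a)$, where $a\ne1$ has order $q^e$ with $q$ prime. Note that $q^e\leqslant|K|$. The permutation $\tilde\pi$ is the invisible permutation $b\rho_\kappa\mapsto b\rho_{a^{-1}\kappa}$ followed by
$$\delta=\prod_{\kappa\in K^A}\tw(\rho_\kappa,a).$$
The factors of $\delta$ have disjoint supports.

Suppose that $q$ divides $|L|$. Then $q^e$ divides $|L^A|$. So the part of $\delta$ belonging to a coset $L^A\kappa_0$ equals $\prod_\kappa\tw(\rho_{\kappa_0},a)^{-1}\tw(\rho_\kappa,a)$, and $\delta$ is induced by $T$ by (ii).

Suppose that $q$ does not divide $|L|$. Then $a$ has a fixed point in each coset of $L$. For every $\kappa$ we choose $\xi(\kappa)\sim\rho_\kappa$ whose values on $Z$ are fixed by $a$. We can make $\xi(\kappa)$ surjective: by Lemma~\ref{spare}, some basis of $F(A)$ has $|L|$ letters on which $\rho_\kappa$ vanishes, and we assign the elements of $L$ to them. The restriction of $\xi(\kappa)$ to $F(Z)$ is not onto, so $\xi(\kappa)$ lies outside the support of $\delta$. The twist $\tw(\xi(\kappa),a)$ is invisible. By (ii), the group $T$ induces
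$$\prod_\kappa\tw(\xi(\kappa),a)^{-1}\tw(\rho_\kappa,a),$$
which is $\delta$ times an invisible permutation. \hfill$\Box$

\section{Steps of type (B)}\label{secB}

\subsection{Cocycles and transvections}\label{cocycles}

The results of this subsection will be used for both (B) and (C). Let $Q$ be a finite group and $L$ a faithful simple $\Fp Q$-module, written additively. Let $E$ be the finite field $\End_Q(L)$.

Let $F$ be a free group of finite rank. For $\theta\in\Hom(F,Q)$, let $U_\theta$ be the $E$-space of {\it cocycles}, that is, of maps $c:F\to L$ with
$$c(uv)=c(u)+\theta(u)c(v).$$
The homomorphisms $F\to L\rtimes Q$ are exactly the pairs $(c,\theta)$. A cocycle can be prescribed freely on a basis $B$. We say that it is {\it supported at} $b\in B$ if it vanishes on $B\smallsetminus\{b\}$. For surjective $\theta$, let $D_\theta\subseteq U_\theta$ be the subspace of cocycles which vanish on $\ker\theta$; these are the cocycles which factor through $Q$.

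Two epimorphisms $\theta,\theta'$ are {\it equivalent} if they define isomorphic $F$-modules, that is, if $\theta'=n\theta n^{-1}$ for some additive automorphism $n$ of $L$. The map $c\mapsto n\circ c$ then identifies $U_\theta$ with $U_{\theta'}$, and it commutes with substitutions of words.

Fix a variety $\fU$ which contains all proper subgroups of $L\rtimes Q$, but not $L\rtimes Q$. In particular $Q\in\fU$.

\begin{lemma}\label{L1}
Let $\theta$ be surjective and let $\lambda:U_\theta\to L$ be an $E$-linear map vanishing on $D_\theta$. There is $f\in\fU(F)$ such that $c(f)=\lambda(c)$ for all $c\in U_\theta$, and $c(f)=0$ for all $c\in U_{\theta'}$ unless $\theta'$ is an epimorphism equivalent to $\theta$.
\end{lemma}

\begin{proof}
If $\theta'$ is not onto, then $(c,\theta')$ has image in $\fU$, and so $c$ vanishes on $\fU(F)$. Evaluation of cocycles gives an $F$-equivariant homomorphism
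$$\fU(F)\longrightarrow\bigoplus_{\theta'}\Hom_E(U_{\theta'}/D_{\theta'},L),$$
where $\theta'$ runs over representatives of the classes of epimorphisms. The summands are isotypic semisimple $F$-modules of different types. Hence the image is a direct sum of submodules of the summands, each of which is the annihilator of a subspace of $U_{\theta'}/D_{\theta'}$. If $c\notin D_{\theta'}$, then $(c,\theta')$ maps $F$ onto $L\rtimes Q\notin\fU$, so $c$ does not vanish on $\fU(F)$. Thus all these subspaces are zero, and the homomorphism is onto.
\end{proof}

An element $\varphi\in T_\fU(Z,Y)$ fixes every $\theta$ and acts linearly on $U_\theta$ by $c\mapsto c\circ\varphi$. A move $b\mapsto fb$ adds $c(f)$ to the value of $c$ at $b$. For a functional $\lambda:U_\theta\to E$ and $v\in U_\theta$, we denote the map $c\mapsto c+\lambda(c)v$ by $1+v\lambda$.

\begin{lemma}\label{L2}
Let $\theta:F(Z)\to Q$ be onto. Let $B\supseteq Y$ be a basis with distinct letters $s,t\notin Y$ lying in $\ker\theta$. Let $v\in U_\theta$ vanish on $Y\cup\{s\}$, and let $\lambda:U_\theta\to E$ be a functional which vanishes on $v$, on $D_\theta$, and on the cocycles supported at $s$.

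Then some element of $T_\fU(Z,Y)$ acts on $U_\theta$ as $1+v\lambda$, and acts trivially on $U_{\theta'}$ unless $\theta'$ is an epimorphism equivalent to $\theta$.
\end{lemma}

\begin{proof}
Choose a cocycle $e\ne0$ supported at $s$, and a functional $\mu$ with $\mu(e)=1$ which depends only on the value at $s$. It vanishes on $D_\theta$, since $\theta(s)=1$. Lemma~\ref{L1}, applied to $\langle B\smallsetminus\{s\}\rangle$, gives a move $\sigma$ at $s$ which acts on $U_\theta$ as $1+e\lambda$.

For $b\in B\smallsetminus(Y\cup\{s,t\})$, let $B_b$ be the basis obtained by replacing $t$ with $tb$, and let $v_b$ be the cocycle supported at $b$ with respect to $B_b$ and satisfying $v_b(b)=v(b)$. Then $v_t:=v-\sum v_b$ is supported at $t$ with respect to $B_t:=B$. For each of these letters $b$, including $t$, the set $\theta(B_b\smallsetminus\{b\})$ generates $Q$. So Lemma~\ref{L1} gives a move at $b$ which acts on $U_\theta$ as $1+v_b\mu$. The product $\tau$ of these moves acts as $1+v\mu$.

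Suppose that both $\sigma$ and $\tau$ act nontrivially on $U_{\theta'}$. Because of $\sigma$, we may replace $\theta'$ by an equivalent epimorphism so that $\theta'=\theta$ on $B\smallsetminus\{s\}$. Because of $\tau$, the restrictions of $\theta'$ and $\theta$ to a subgroup containing $s$ are equivalent, so $\theta'(s)=1$. Hence $\theta'=\theta$.

Finally, $\lambda(e)=\lambda(v)=\mu(v)=0$ gives
$$(1+v\mu)\circ(1+e\lambda)\circ(1-v\mu)\circ(1-e\lambda)=1+v\lambda.$$
So the corresponding commutator of $\sigma$ and $\tau$ is as required.
\end{proof}

\subsection{Proof of Proposition~\ref{step} for type (B)}

Here $K=L\rtimes Q$, and we take $\fU=\fW$. For $\theta\in\Hom(F(Z),Q)$, the automorphism $\gamma$ acts linearly on $U_\theta$. This action is trivial if $\theta$ is not onto. Otherwise it belongs to the group
$$\mathcal G_\theta=\{g\in\GL(U_\theta)\mid g\text{ fixes }D_\theta,\text{ and }gc-c\text{ vanishes on }Y\text{ for all }c\}.$$
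It is enough to solve the following problem for one epimorphism $\theta$ and one generator $g$ of $\mathcal G_\theta$ at a time. We need an element of $T_\fW(Z\cup A,Y)$ which, for every extension $\tilde\theta$ of $\theta$ to $F(Z\cup A)$, acts on $U_{\tilde\theta}$ so as to induce $g$ on the restrictions to $F(Z)$. On the spaces belonging to homomorphisms not equivalent to such an extension, it must act trivially.

The group $\mathcal G_\theta$ is generated by its elements of the form $1+v\lambda$. Indeed, let $g\in\mathcal G_\theta$ have fixed space $U'$, and let $u\notin U'$. Then $gu\notin U'$, so there is a functional $\lambda$ vanishing on $U'$ with $\lambda(u)=1$ and $\lambda(gu)\ne0$. The map $h=1+(gu-u)\lambda$ belongs to $\mathcal G_\theta$, and $h^{-1}g$ fixes both $U'$ and $u$. Now use induction.

So let $g=1+v\lambda$. Distinct extensions $\tilde\theta$ are inequivalent, since $\theta$ is onto. In view of Lemma~\ref{L2}, we may treat them one at a time. Extend $v$ by zero on $A$, and regard $\lambda$ as a functional on $U_{\tilde\theta}$ by restriction. Choose a basis of $F(A)$ with three letters $s_0,s,t$ in $\ker\tilde\theta$. If $\lambda(v)=0$, then Lemma~\ref{L2} gives what we need.

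Suppose that $k:=\lambda(v)\ne0$. Let $e\neq0$ be supported at $s_0$, and let $\mu$ be a functional with $\mu(e)=1$ which depends only on the value at $s_0$. Lemma~\ref{L2} provides the transvections $1+xe\lambda$ and $1+xv\mu$ for all $x\in E$. They fix $\ker\lambda\cap\ker\mu$ and generate $\text{SL}_2(E)$ on the complementary plane $Ev\oplus Ee$. Hence we obtain the map which multiplies $v$ by $1+k$ and $e$ by $(1+k)^{-1}$. Since $e$ vanishes on $Z$, this map induces $g$. \hfill$\Box$

\section{Steps of type (C)}\label{secC}

Now $L$ is an elementary abelian $p$-group and $L\rtimes Q\in\fW$. For $\rho\in\Hom(F,K)$, let $\bar\rho:F\to Q$ be the induced homomorphism. The homomorphisms which agree with $\rho$ modulo $L$ are the maps
$$c\cdot\rho:\ u\mapsto c(u)\rho(u),\qquad c\in U_{\bar\rho}.$$
All cocycles vanish on $\fW(F)$, because $L\rtimes Q\in\fW$. Therefore
\begin{equation}\label{trivial}
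\psi(f)\equiv_\fV f\quad\text{if }f\in\fW(F)\text{ and }\psi\text{ induces the identity on }F/\fW(F).
\end{equation}
So moves commute modulo $\fV$, and their commutators give nothing.

\subsection{Changing the value of a word}

\begin{defn}
A word $w\in F(Z\cup A)$ is {\it $A$-regular} if for every $\theta\in\Hom(F(Z\cup A),Q)$ and every $l\in L$ there is $c\in U_\theta$ which vanishes on $Z$ and satisfies $c(w)=l$.
\end{defn}

A letter of $A$ is $A$-regular, and a move multiplies it by any element of $\fW(F(Z))$. We show that the latter can be done for every regular word.

\begin{lemma}\label{C1}
Let $|A|\geqslant|Q|+3$, let $w\in F(Z\cup A)$ be $A$-regular, and let $f\in\fW(F(Z))$. Then there is $\sigma\in T_\fW(Z\cup A,Z)$ with $\sigma(w)\equiv_\fV fw$.
\end{lemma}

\begin{proof}
Let $\varTheta$ be the set of homomorphisms $F(Z\cup A)\to Q$ which are surjective on $F(Z)$. Let $U^0_\theta\subseteq U_\theta$ consist of the cocycles vanishing on $Z$. By a {\it family} we mean a collection of $E$-linear maps $\varPhi_\theta:L\to U_\theta^0$, $\theta\in\varTheta$, such that $\varPhi_{n\theta n^{-1}}(nl)=n\circ\varPhi_\theta(l)$ for equivalent epimorphisms. A family can be prescribed freely on representatives of the equivalence classes.

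If $\rho(f)\ne1$, then $\bar\rho\in\varTheta$. We say that $\sigma\in T_\fW(Z\cup A,Z)$ {\it realizes} $\varPhi$ if, for all $\rho\in\Hom(F(Z\cup A),K)$,
$$\rho\sigma=\varPhi_{\bar\rho}(\rho(f))\cdot\rho,$$
where the right side means $\rho$ when $\rho(f)=1$. Such a $\sigma$ changes neither $\bar\rho$ nor $\rho(f)$, so the realizable families form an additive group. We claim that every family is realizable. This will prove the lemma: by regularity there is a family with $\varPhi_\theta(l)(w)=l$ for all $\theta$ and $l$, and then $\rho(\sigma(w))=\rho(fw)$ for all $\rho$.

Fix $\theta\in\varTheta$ and a basis $A'$ of $F(A)$ with at least three letters in $\ker\theta$. We work in the basis $Z\cup A'$. Let $\nu:L\to E$ be a functional and let $v\in U_\theta$ be supported at one letter of $A'$. It suffices to realize the family which equals $l\mapsto\nu(l)v$ at $\theta$ and vanishes outside the class of $\theta$. Choose distinct $s_0,s,t\in A'\cap\ker\theta$ with $v(s_0)=v(s)=0$. Let $e\ne0$ be supported at $s_0$, and let $\mu$ be a functional with $\mu(e)=1$ which depends only on the value at $s_0$.

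The group algebra $\Fp F(Z)$ maps onto $\End_E(L)$ under $\theta$. So some sum $\sum g_i$ with $g_i\in F(Z)$ acts as $l\mapsto\nu(l)e(s_0)$. The move
$$\sigma_0:\ s_0\mapsto\Bigl(\prod_i g_ifg_i^{-1}\Bigr)s_0$$
realizes a family $\varPhi$ with $\varPhi_\theta(l)=\nu(l)e$.

Let $\fU$ be the variety generated by the proper subgroups of $L\rtimes Q$. By Lemmas~\ref{critical} and~\ref{L2}, some $\beta\in T_\fU(Z\cup A,Z)$ acts as $1+v\mu$ on $U_\theta$ and trivially outside the class of $\theta$. The automorphism $\beta$ fixes $f$ and all homomorphisms to $Q$. Hence $\beta^{-1}\sigma_0\beta$, which lies in $T_\fW(Z\cup A,Z)$, realizes the family $l\mapsto\varPhi_{\theta'}(l)\circ\beta$, $\theta'\in\varTheta$. Subtracting $\varPhi$, we obtain the required family.
\end{proof}

\subsection{Regular words in a Sylow subgroup}

\begin{lemma}\label{C2}
Let $A_1,\dots,A_r$ be disjoint sets of at least $|Q|+1$ letters each. There are $A_i$-regular words $w_i\in F(A_1\cup\dots\cup A_i)$ such that $\rho(w_1),\dots,\rho(w_r)$ generate a $p$-group for every homomorphism $\rho$ to $K$.
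\end{lemma}

\begin{proof}
Suppose that $w_1,\dots,w_{i-1}$ have been found and generate a $p$-subgroup of the finite group $G=F_\fV(A_1\cup\dots\cup A_i)$. Let $P$ be a Sylow $p$-subgroup of $G$ containing them. We look for $w_i$ in $P$.

Every homomorphism $G\to Q$ makes $L$ a $G$-module. Let $L_1,\dots,L_m$ be all composition factors of these modules, up to isomorphism. Put $C_j=C_G(L_j)$ and $Q_j=G/C_j$, and choose the numbering so that $|Q_1|\leqslant\dots\leqslant|Q_m|$. The groups $L_j\rtimes Q_j$ are sections of $L\rtimes Q$, so all cocycles of the free group with values in $L$ or $L_j$ factor through $G$.

Say that $w\in G$ is {\it good} for one of these modules $M$ if evaluation at $w$ maps the cocycles vanishing on $A_1\cup\dots\cup A_{i-1}$ onto $M$. This evaluation is a map $M^{A_i}\to M$ which is natural in $M$. Hence an element which is good for all $L_j$ is $A_i$-regular.

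Suppose that $w\in P$ is good for $L_1,\dots,L_{j-1}$. For each $h$, let $N_h$ be the subgroup of $C_h$ on which all cocycles with values in $L_h$ vanish. It is normal in $G$, and $C_h/N_h$ is a direct sum of copies of $L_h$. Put
$$N=C_j\cap N_1\cap\dots\cap N_{j-1}.$$
A chief factor of $G/N$ is isomorphic either to some $L_h$ with $h<j$, or to a chief factor of some $Q_h$ with $h\leqslant j$. On an abelian chief factor of $Q_h$, the group $G$ induces a group of order less than $|Q_h|\leqslant|Q_j|$. Thus $L_j$ is not a chief factor of $G/N$, and therefore $NN_j=C_j$. Since $P\cap N$ is a Sylow $p$-subgroup of $N$, it maps onto $C_j/N_j$.

Let $U$ be the space of all cocycles with values in $L_j$, over the field $E_j=\End_G(L_j)$, and let $D$ be the subspace of those which vanish on $C_j$. Evaluation maps $C_j/N_j$ onto $\Hom_{E_j}(U/D,L_j)$, because its image is a submodule which annihilates no nonzero element of $U/D$. Further, $\dim D\leqslant|Q|\dim L_j$. So the cocycles vanishing on $A_1\cup\dots\cup A_{i-1}$ contain a subspace $U'$ with $U'\cap D=0$ and $\dim U'=\dim L_j$. Consequently there is $u\in P\cap N$ for which
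$$U'\to L_j,\qquad c\mapsto c(uw)=c(u)+c(w),$$
is bijective. The element $uw\in P$ is good for $L_j$. It is still good for every $L_h$ with $h<j$, since $u\in N_h$. Starting from $w=1$, we obtain $w_i$ after $m$ such corrections.
\end{proof}

\subsection{Proof of Proposition~\ref{step} for type (C)}

Fix $x\in Z\smallsetminus Y$. Let $S$ be the set of all $h\in\fW(F(Z\cup A))$ for which there is
$$\psi\in T_\fW(Z\cup A,\,Z\smallsetminus\{x\})\quad\text{with}\quad\psi(x)\equiv_\fV hx.$$
By~(\ref{trivial}), $S$ is a subgroup, and it contains $\fV(F(Z\cup A))$. It is enough to show that $S$ contains every $f\in\fW(F(Z))$. Indeed, we can then take $f$ representing $\gamma(x)x^{-1}$, and by~(\ref{trivial}) the product of the resulting automorphisms over all $x$ agrees with $\gamma$ on $Z$.

Put $r=|K|$. Choose disjoint subsets $A_1,\dots,A_r$ of $A$ with $|Q|+3$ letters each, and take the words $w_i$ from Lemma~\ref{C2}. For $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,r\}$, let $f_I$ be obtained from $f$ by the substitution
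$$x\mapsto w_{i_1}^{-1}\cdots w_{i_k}^{-1}x.$$

{\it Claim.} If $I\ne\emptyset$, then $f_I\in S$.

\medskip
Let $i=\max I$ and $Z'=Z\cup A_1\cup\dots\cup A_{i-1}$. Then $h:=f_{I\smallsetminus\{i\}}$ lies in $\fW(F(Z'))$. Lemma~\ref{C1} gives $\sigma\in T_\fW(Z'\cup A_i,Z')$ with $\sigma(w_i)\equiv_\fV hw_i$. Let $\chi$ send $x$ to $w_i^{-1}x$ and fix the other letters; it is an automorphism since $w_i$ does not involve $x$. Then $\chi\sigma\chi^{-1}$ fixes $Z\smallsetminus\{x\}$, it is the identity modulo $\fW$, and
$$\chi\sigma\chi^{-1}(x)=\chi\sigma(w_ix)\equiv_\fV\chi(hw_ix)=f_I\,x.$$
This proves the claim.

\medskip
Now let $\rho\in\Hom(F(Z\cup A),K)$, and let $P$ be the $p$-group generated by the $\rho(w_i)$. The augmentation ideal of $\Fp P$ is nilpotent and has dimension less than $r$. Hence
$$\bigl(1-\rho(w_1)^{-1}\bigr)\cdots\bigl(1-\rho(w_r)^{-1}\bigr)=0\quad\text{in }\Fp P.$$
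To $g\in P$ assign the value which $f$ takes when $x$ is replaced by $g\rho(x)$ and every other letter $z$ by $\rho(z)$. This value lies in $L$, so the assignment extends to a linear map $\Fp P\to L$. Applying it to the last identity, we get
$$\sum_{I}(-1)^{|I|}\rho(f_I)=0\quad\text{in }L.$$
This holds for every $\rho$, and all $f_I$ are laws of $\fW$. Therefore
$$f=f_\emptyset\ \equiv_\fV\ \prod_{I\ne\emptyset}f_I^{\,(-1)^{|I|+1}},$$
and $f\in S$. This completes the proof of Proposition~\ref{step}, and with it the proof of Theorem~\ref{main}. \hfill$\Box$

\section{Word measures and tame automorphisms}\label{appl}

In this section $K$ is a finite group, $\fV=\var(K)$, and $c$ is a lifting constant of $\fV$.

\subsection{Words inducing the same measures}

A tuple $u\in F(Z)^k$ induces a probability measure on $H^k$ for every finite group $H$, namely the distribution of $\rho(u)$ for a uniformly random $\rho\in\Hom(F(Z),H)$. This measure does not change if we add letters to $Z$ or apply an automorphism of the free group to $u$. The implication (1)$\Rightarrow$(2) below is a known counting argument; compare the profinite version in~\cite{HMP}.

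\begin{theorem}\label{measures}
For $u,v\in F(Z)^k$ and a set $A$ of $c$ new letters, the following are equivalent.
\begin{itemize}
\item[{\rm (1)}] $u$ and $v$ induce the same measure for every finite group in $\fV$.
\item[{\rm (2)}] Some automorphism of $F_\fV(Z)$ sends the image of $u$ to the image of $v$.
\item[{\rm (3)}] There is $\varphi\in\Aut(F(Z\cup A))$ such that $\varphi(u)$ and $v$ define the same word maps on $K$.
\end{itemize}
In particular, a word is uniformly distributed on all finite groups of $\fV$ if and only if it coincides on $K$ with a primitive word.
\end{theorem}

\begin{proof}
Assume (1). For finite $H\in\fV$ and $h\in H^k$, there are as many homomorphisms $F(Z)\to H$ sending $u$ to $h$ as sending $v$ to $h$. Sorting them by their images, we see by induction on $|H|$ that the same holds for epimorphisms. Take $H=F_\fV(Z)$ and let $h$ be the image of $v$. We obtain an epimorphism sending $u$ to $h$, and this gives (2). Theorem~\ref{main} gives (2)$\Rightarrow$(3). Finally, (3) says that $\varphi(u)\equiv_\fV v$, which implies (1).
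\end{proof}

\subsection{Tame automorphisms in infinite rank}\label{infinite}

Let $X$ be an infinite set. For finite $H\in\fV$, the group $\Aut(F_\fV(X))$ acts by homeomorphisms on the compact group $\Hom(F_\fV(X),H)=H^X$.

\begin{defn}
An automorphism $\alpha$ of $F_\fV(X)$ is {\it measure preserving} if it preserves the Haar measure of $H^X$ for every finite $H\in\fV$. Equivalently, for every finite $\varDelta\subset X$ the tuple $(\alpha(x))_{x\in\varDelta}$ is uniformly distributed on every such $H$.
\end{defn}

The measure preserving automorphisms form a group. In the next proof, the passage from finite sets to all of $X$ follows the method of Bryant and Macedo\'nska~\cite{BM}.

\begin{theorem}\label{tame}
For every infinite set $X$, an automorphism of $F_\fV(X)$ is tame if and only if it is measure preserving.
\end{theorem}

\begin{proof}
A finite part of a basis of $F(X)$ is part of a basis of $F(Z)$ for some finite $Z\subset X$; see \cite[Chapter~I, Proposition~4.1]{LS}. So tame automorphisms are measure preserving. Conversely, let $\alpha$ be measure preserving.

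\medskip
{\bf a)} {\it Suppose that $\alpha$ fixes $Y\subset X$, where $X\smallsetminus Y$ is infinite. For every finite $\varDelta\subset X$ there is $\xi\in\Aut(F(X))$ fixing $Y$ with $\xi(x)\equiv_\fV\alpha(x)$ for $x\in\varDelta$.}

Choose a finite $Z\supseteq\varDelta$ with $\alpha(\varDelta)\subset F_\fV(Z)$. The image under $\alpha$ of the tuple $\varDelta\cup(Y\cap Z)$ is uniformly distributed. By Theorem~\ref{measures}, some automorphism of $F_\fV(Z)$ agrees with $\alpha$ on this tuple. Apply Theorem~\ref{main} to it, keeping $Y\cap Z$ fixed and taking the new letters from $X\smallsetminus(Y\cup Z)$.

\medskip
{\bf b)} {\it If $\alpha$ fixes $Y$ and $X\smallsetminus Y=\{x_1,x_2,\dots\}$ is countably infinite, then $\alpha$ has a lift which fixes $Y$.}

We construct finite sets $\varDelta_0\subseteq\varDelta_1\subseteq\dots$ and automorphisms $\varphi_n,\psi_n$ of $F(X)$ fixing $Y$ such that the automorphism $\alpha_n:=\varphi_n^{-1}\alpha\psi_n$ of $F_\fV(X)$ fixes $\varDelta_n$. Start with $\varDelta_0=\emptyset$ and $\varphi_0=\psi_0=\text{id}$. Let $\varDelta_{n+1}$ consist of $\varDelta_n$ and all letters of $x_i$, $\varphi_n^{-1}(x_i)$ and $\psi_n^{-1}(x_i)$ for $i\leqslant n$.

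For odd $n$, use a) to find $\xi$ which fixes $Y\cup\varDelta_n$ and agrees with $\alpha_n$ on $\varDelta_{n+1}$ modulo $\fV$. Put $\varphi_{n+1}=\varphi_n\xi$ and $\psi_{n+1}=\psi_n$. For even $n$, do the same with $\alpha_n^{-1}$ in place of $\alpha_n$, and put $\varphi_{n+1}=\varphi_n$ and $\psi_{n+1}=\psi_n\xi$.

All $\varphi_m$ with $m\geqslant n$ agree on $Y\cup\varDelta_n$. So they converge pointwise to an injective endomorphism $\varphi$. For even $n$, it agrees with $\varphi_n$ on $\varDelta_{n+1}$, and hence its image contains $x_1,\dots,x_n$. Thus $\varphi$ is an automorphism. Likewise the $\psi_n$ converge to an automorphism $\psi$. We have $\alpha\psi(x)\equiv_\fV\varphi(x)$ for all $x$, so $\varphi\psi^{-1}$ lifts $\alpha$.

\medskip
{\bf c)} For countable $X$ we are done. Otherwise write $X$ as the union of a continuous well-ordered chain of subsets $X_i$ such that $X_0=\emptyset$, every $X_{i+1}\smallsetminus X_i$ is countably infinite, and every $F_\fV(X_i)$ is invariant under $\alpha^{\pm1}$. Suppose that $\varphi_i\in\Aut(F(X_i))$ lifts the restriction of $\alpha$. Extend it to $F(X_{i+1})$ by fixing the new letters, and apply b) to $\varphi_i^{-1}\alpha$ on $F_\fV(X_{i+1})$, with $Y=X_i$. This gives a lift $\varphi_{i+1}$ extending $\varphi_i$. At limit ordinals, and at the end, take unions.
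\end{proof}

\begin{cor}\label{solv}
If $K$ is a finite solvable group and $X$ is infinite, then every automorphism of $F_\fV(X)$ is tame.
\end{cor}

\begin{proof}
We show by induction on $|H|$ that every automorphism $\alpha$ preserves the measure of $H^X$. Let $L$ be a minimal normal subgroup of $H\in\fV$; it is abelian. The fibre of $H^X\to(H/L)^X$ through $\rho$ consists of the homomorphisms $c\cdot\rho$, where $c$ runs through the compact group $L^X$ of cocycles. The automorphism $\alpha$ maps this fibre onto the fibre through $\rho\alpha$ by means of $c\mapsto c\circ\alpha$. This is an isomorphism of compact groups, so it preserves Haar measure. By induction $\alpha$ preserves the measure of the base, and Fubini's theorem completes the proof.
\end{proof}

The next example recovers the negative result of~\cite{BG1}.

\begin{ex}\label{wild}
Let $K$ be a nonabelian finite simple group and $X=\{x_1,x_2,\dots\}$. Fix a generating tuple $g\in K^d$ and a homeomorphism $h$ of the Cantor set $K^{\mathbb N}$ which does not preserve Haar measure. Define a homeomorphism of $K^X=K^d\times K^{\mathbb N}$ by
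$$a(g,\kappa)\mapsto a(g,h(\kappa))\qquad(a\in\Aut(K),\ \kappa\in K^{\mathbb N}),$$
and by the identity elsewhere. It multiplies each coordinate by an $\Aut(K)$-equivariant function of finitely many coordinates, and this function is trivial unless the first $d$ coordinates generate $K$. By Lemmas~\ref{critical} and~\ref{A1}, every such function is a word map. The same applies to the inverse homeomorphism. So we have defined an automorphism of $F_\fV(X)$, and it is not tame.
\end{ex}

\subsection{A generalized presentation}

We recall the result of Bogopolski and Singhof~\cite[Sections~4.6--4.8]{BS}. Let $X$ be countably infinite and let $\mathcal E$ be the set of elementary Nielsen automorphisms $x\mapsto xy$. They define a group $\text{BF}(\mathcal E,\mathcal S)$ of infinite words over $\mathcal E$, an admissible topology $\mathfrak T$ on it, and an epimorphism
$$\varPsi:\text{BF}(\mathcal E,\mathcal S)\to\Aut(F(X)).$$
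The map $\varPsi$ is continuous for the topology of pointwise convergence, and $\mathfrak T$ has a countable basis at $1$ consisting of subgroups of countable index. A tuple $(\mathcal E,\mathcal S,\mathfrak T,R)$ is a {\it generalized presentation} of the quotient of $\text{BF}(\mathcal E,\mathcal S)$ by the closed normal subgroup generated by $R$.

\begin{cor}\label{pres}
Let $X$ be countably infinite. The group of measure preserving automorphisms of $F_\fV(X)$ has a generalized presentation $(\mathcal E,\mathcal S,\mathfrak T,R)$ with $R$ countable. If $K$ is solvable, this group is $\Aut(F_\fV(X))$.
\end{cor}

\begin{proof}
By Theorem~\ref{tame}, the map $\varPsi$ induces a continuous epimorphism onto this group. Its kernel is closed. Since $\mathfrak T$ is second countable, the kernel has a countable dense subset $R$. The last assertion is Corollary~\ref{solv}.
\end{proof}

\section{Appendix: Problems}

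1) Is every automorphism of a free solvable group of infinite rank and derived length at least $3$ tame? Our proof does not reach this case, since Lemmas~\ref{spare} and~\ref{C2} depend on finiteness.

\medskip
\noindent
2) Can the lifting constant be chosen independently of $K$? If so, the closure of the $\Aut(F_{n+c})$-orbit of a word $w\in F_n$ in $\widehat F_{n+c}$ would contain the whole $\Aut(\widehat F_n)$-orbit of $w$.

\medskip
\noindent
3) Does the free group of infinite rank in $\var(K)$ have a non-tame automorphism for every nonsolvable finite group $K$?

\begin{thebibliography}{99}

\bibitem{A} S.~Andreadakis, {\it On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. (3) {\bf 15} (1965), 239--268.

\bibitem{BS} O.~Bogopolski, W.~Singhof, {\it Generalized presentations of infinite groups, in particular of $\Aut(F_\omega)$}, arXiv:1107.1332.

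\bibitem{BG1} R.\,M.~Bryant, J.\,R.\,J.~Groves, {\it On automorphisms of relatively free groups}, J.~Algebra {\bf 137} (1991), 195--205.

\bibitem{BG2} R.\,M.~Bryant, J.\,R.\,J.~Groves, {\it Automorphisms of free metabelian groups of infinite rank}, Comm. Algebra {\bf 20} (1992), 783--814.

\bibitem{BM} R.\,M.~Bryant, O.~Macedo\'nska, {\it Automorphisms of relatively free nilpotent groups of infinite rank}, J.~Algebra {\bf 121} (1989), 388--398.

\bibitem{BR} R.\,M.~Bryant, V.\,A.~Roman'kov, {\it Automorphism groups of relatively free groups}, Math. Proc. Cambridge Philos. Soc. {\bf 127} (1999), 411--424.

\bibitem{BCKLS} H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff, F.~Speelman, {\it Computing with a full memory: catalytic space}, Proc. 46th ACM STOC (2014), 857--866.

\bibitem{Ga} W.~Gasch\"utz, {\it Zu einem von B.\,H. und H.~Neumann gestellten Problem}, Math. Nachr. {\bf 14} (1955), 249--252.

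\bibitem{Gi} R.~Gilman, {\it Finite quotients of the automorphism group of a free group}, Canad. J. Math. {\bf 29} (1977), 541--551.

\bibitem{GL} F.~Grunewald, A.~Lubotzky, {\it Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. {\bf 18} (2009), 1564--1608.

\bibitem{HMP} L.~Hanany, C.~Meiri, D.~Puder, {\it Some orbits of free words that are determined by measures on finite groups}, J.~Algebra {\bf 555} (2020), 305--324.

\bibitem{LS} R.\,C.~Lyndon, P.\,E.~Schupp, {\it Combinatorial group theory}, Springer, 1977.

\bibitem{PP} D.~Puder, O.~Parzanchevski, {\it Measure preserving words are primitive}, J.~Amer. Math. Soc. {\bf 28} (2015), 63--97.

\bibitem{R} V.~Roman'kov, {\it Automorphism groups of relatively free groups of infinite rank: a survey}, arXiv:1806.02876.

\end{thebibliography}

\end{document}
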